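\documentclass{lipics-v2021}
\def\defn#1{\textbf{\textit{\boldmath #1}}}
\title{Irreducibility of the Flip Walk on Nearly Balanced Grid Partitions with Many Districts}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Irreducibility of the Flip Walk on Grids}
\authorrunning{Claude}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
We study the Markov chain that samples partitions of a grid into connected districts by reassigning one cell at a time. For large districts under tight size constraints, irreducibility was known only up to three districts, and the proofs rely on moves that redraw two whole districts.

We prove irreducibility for any number of districts. On an $m\times n$ grid, fix even target sizes of at least $10(m+n)$, and let at most one district be one cell too large and one be one cell too small. Then polynomially many single-cell moves connect any two partitions. With less tolerance no move is possible. If instead every district may deviate by one cell, the chain is reducible already for four districts.
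\end{abstract}

\section{Introduction}

Random partitions of a graph into connected parts have become a standard tool for detecting gerrymandering~\cite{CFP,ReCom}. One runs a Markov chain on districting plans and compares a proposed plan with the samples. For the samples to represent all plans, the chain must be \defn{irreducible}: its moves must lead from any plan to any other. This is hard to prove when the districts must have almost exactly prescribed sizes, even on a grid.

\subparagraph{Flips.}
A \defn{flip} moves one vertex to another district, keeping all districts connected. Without size constraints, flips connect all plans of a $2$-connected graph~\cite{Switch}. With size constraints they need not~\cite{FP}.

\subparagraph{Recombination.}
A \defn{recombination} merges two districts and splits them again~\cite{ReCom}; flips are a special case. Recombinations connect the plans of a Hamiltonian graph if sizes may range from one to twice the average~\cite{Slack}. With exact sizes, some grid plans admit no move~\cite{Locked}. Cannon~\cite{Cannon} proved irreducibility for three simply connected districts in a triangle of the triangular lattice, when each target size is at least the side length and may be missed by one. Akitaya et al.~\cite{Three} extended this to rectangular grids, again for three districts; see~\cite{EJV} for a recent account. Cannon left open whether such a theorem holds for more districts, and whether flips alone suffice. We address both questions on rectangular grids.

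\subsection{Our Model}

Let $G\subset\mathbb Z^2$ be an $m\times n$ rectangle of cells, and put $N=mn$ and $M=m+n$. Two cells are \defn{adjacent} if they share a side, and \defn{touch} if they share a side or a corner. A \defn{plan} is a partition of $G$ into labeled connected \defn{districts} $D_1,\dots,D_k$, with $k\ge2$.

\subparagraph{Nearly balanced plans.}
Fix target sizes $t_1,\dots,t_k$ with sum $N$. A plan is \defn{balanced} if $|D_i|=t_i$ for all $i$, and \defn{nearly balanced} if
\[
\sum_i\bigl||D_i|-t_i\bigr|\le2 .
\]
This is the least tolerance that permits a flip. For $k=3$ it says that every district is within one cell of its target, which is the size constraint of~\cite{Cannon,Three}.

\subparagraph{The flip walk.}
The \defn{flip walk} picks a cell and a district uniformly at random, and moves the cell to that district if the result is a nearly balanced plan. The walk is symmetric and aperiodic, so it converges to the uniform distribution if it is irreducible.

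\subsection{Our Results}

\begin{enumerate}
\item If all targets are even and at least $10(m+n)$, the flip walk is irreducible and has polynomial diameter [Theorem~\ref{thm:main}]. The same follows for recombination. On an $n\times n$ grid this allows up to $n/20$ districts. Odd sizes are covered only in a weaker form [Section~\ref{sec:odd}].
\item The other natural extension of the three-district model fails. If each district may separately miss its target by one, there are plans with four districts that admit no flip [Section~\ref{sec:frozen}].
\end{enumerate}

Like Cannon, we sweep the grid toward a canonical plan, which as in~\cite{Slack} follows a Hamiltonian path. She identifies the obstacle for $k>3$: after each step the sizes must be restored, and the number of cases explodes. We avoid these cases with a checkerboard coloring. Once every district has equally many black and white cells, Euler's formula tells us where a surplus cell can be sent, however the districts are entangled.

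The routes are augmenting paths in the style of matroid partition~\cite{Edmonds}, and they include tower moves like those of~\cite{LRS,Cannon}. Our sweep also digs into a layer of scaffolding that stays connected around the outside, a technique used for modular robots in~\cite{Robots}.

\section{Moving a Cell through Many Districts}
\label{sec:holes}

In this section we show where a single cell can be sent by passing it from district to district. We assume that $N$ is even and that all targets are even and at least $10M$.

\subparagraph{Colors and weights.}
Color the cells as a checkerboard. The two colors play the same role, and in each argument we call one of them white. Let $\delta(X)$ be the number of white cells of $X$ minus the number of black cells, and call $X$ \defn{neutral} if $\delta(X)=0$. The grid $G$ is neutral. We write $X+x$ and $X-x$ for adding and removing a cell.

A \defn{block} is a $2\times2$ square of cells. The \defn{weight} of $x\in X$ is
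\[
\omega_X(x)=4-2\deg_X(x)+b_X(x),
\]
where $b_X(x)$ counts the blocks in $X$ that contain $x$. Call $x$ \defn{convex} if its weight is positive.

\begin{observation}\label{obs:weight}
Let $x$ have a neighbor in $X$. It is convex exactly when it has one neighbor (weight $2$), or has two neighbors and lies in a block of $X$ (weight $1$). Its weight is negative only if it has two perpendicular neighbors in $X$ and the fourth cell of their block is not in $X$.
\end{observation}

View a connected set $X$ as a plane graph, and let $h(X)$ count its bounded faces that are not blocks. If $\mathbb Z^2\setminus X$ is connected then $h(X)=0$. Every edge has one white end and every block has two white cells, so Euler's formula gives
\begin{equation}\label{eq:total}
\sum_{\text{white }x\in X}\omega_X(x)=2\delta(X)+2-2h(X).
\end{equation}

\subparagraph{Holes.}
A \defn{hole} is a white cell that we regard as unassigned. In a \defn{push}, a district adjacent to a hole takes it and gives up another white cell, remaining connected. The cell given up is the new hole. Pushes preserve the size and the value of $\delta$ of every district, and they never move a black cell.

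To perform pushes by flips, we leave the hole in the district that gave it up until another district takes it. Thus only one district at a time holds an extra cell.

\begin{lemma}\label{lem:hole}
Let $X$ be connected and partitioned into a nonempty set $Z$ of holes and one or more districts of at least two cells each. There is a set $A$ of white cells, $Z\subseteq A\subseteq X$, with the following properties. Each cell of $A$ can be reached by one of the holes in at most $N$ pushes. If $U$ is the union of $Z$ and the districts adjacent to $A$, then
\[
\sum_{\text{white }x\in X\setminus A}\omega_X(x)\le2\delta(X\setminus U).
\]
\end{lemma}

\begin{proof}
Let $T$ be a forest consisting of a spanning tree of each district. Start with $A=Z$, and apply the following rules to cells $w\in A$ as long as they add a new cell $w'$.
\begin{enumerate}
\item If $w$ is adjacent to a district, add a white leaf $w'$ of its tree.
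\item If a path in $T-A$ joins two neighbors of $w$, add a white cell $w'$ of this path that has degree $2$ in $T$.
\end{enumerate}
Each rule is a push from $w$ to $w'$: attach $w$ to the tree by one or two edges, and delete $w'$. Every cell of $A$ descends from a cell of $Z$ by a sequence of rules, and we perform the corresponding pushes in order. Earlier pushes change only edges at cells that were already in $A$. So the leaf or path required by the next rule is intact. This proves the first property.

Let $\Gamma$ be the plane graph on $U$ formed by the edges of $T$ and all edges of $X$ incident to $A$. Let $W$ be the set of white cells of $U\setminus A$. By Rule~1, they have degree at least $2$. Counting edges at their white ends, Euler's formula shows that the number $f$ of bounded faces of $\Gamma$ satisfies
\begin{equation}\label{eq:faces}
f\ge\sum_{w\in A}(\deg_X(w)-2)+\sum_{x\in W}(\deg_T(x)-2)+\delta(U)+1 .
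\end{equation}

We mark some right angles of $\Gamma$. At $w\in A$, mark the angle in each block of $X$ containing $w$. At a cell $x\in W$ of degree $3$ or $4$, mark every right angle between consecutive edges. Then each $x\in W$ has $2(\deg_T(x)-2)$ marks.

All but at most $h(X)$ bounded faces of $\Gamma$ are unions of blocks of $X$. We claim that each such face $\varphi$ has at least two marks. Let $C$ be the cycle that bounds $\varphi$ from the outside. Since $T$ is a forest, $C$ meets $A$. Each cell of $A$ on $C$ has a mark in $\varphi$, and has two unless its interior angle is $90^\circ$. So assume that $C$ has just one cell $w$ of $A$, and turns there.

By Rule~2, every other white cell of $C$ has degree at least $3$. Consecutive black cells of $C$ lie in rows of different parity exactly when $C$ turns at the white cell between them. Hence $C$ turns at an even number of white cells, and therefore at some white $x\ne w$. If the interior angle at $x$ is $90^\circ$, it is marked. If it is $270^\circ$, a third edge at $x$ points into $C$ and forms a marked angle with an edge of $C$. Either mark lies in $\varphi$, which proves the claim.

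It follows that
\[
\sum_{w\in A}b_X(w)+2\sum_{x\in W}(\deg_T(x)-2)\ge2f-2h(X).
\]
With~\eqref{eq:faces} this gives $\sum_{w\in A}\omega_X(w)\ge2\delta(U)+2-2h(X)$. Now subtract from~\eqref{eq:total}.
\end{proof}

\begin{lemma}\label{lem:neutral}
From any nearly balanced plan, $O(N^2)$ flips through nearly balanced plans lead to a balanced plan whose districts are all neutral.
\end{lemma}

\begin{proof}
Let $D$ be a district that is not neutral, and call its majority color white. A spanning tree of $D$ has fewer than twice as many edges as white cells, so it has a white leaf $z$. Make $z$ a hole and apply Lemma~\ref{lem:hole} with $X=G$. No weight in $G$ is negative, so $\delta(U)\le0$. Since $D\subseteq U$, some district $D'\subseteq U$ has $\delta(D')<0$. Push the hole until it is adjacent to $D'$, and give it to $D'$. This transfer lowers $\sum_i|\delta(D_i)|$ by $2$.

If $D'$ now has odd size, it is not neutral, and we make the next transfer from $D'$. We call the resulting sequence a \defn{relay}. It must end, and it ends when a district of odd size receives a cell.

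If the plan is not balanced, start a relay at the district that is too large. It can end only at the one that is too small. If the plan is balanced, start a relay at any district that is not neutral. It can end only at that same district. Altogether there are at most $N/2$ transfers.
\end{proof}

From now on we keep a collection of districts neutral, and call their union $S$ the \defn{sea}. To \defn{exchange} a white cell $z\notin S$ for a white cell $w\in S$ is to push a hole from $z$ to $w$ through these districts. The sea becomes $S+z-w$.

\begin{lemma}\label{lem:exchange}
In Lemma~\ref{lem:hole}, let the districts belong to the sea and let $Z$ be disjoint from it. Then the white cells of $X\setminus A$ have total weight at most $0$. For every $w\in A\setminus Z$ that is convex in $X$, some $z\in Z$ with $\omega_{S+z}(w)=\omega_X(w)$ can be exchanged for $w$.
\end{lemma}

\begin{proof}
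The first claim holds because $X\setminus U$ is neutral. The neighbors of $w$ are black, so they are the same in $X$ and in $S$. Thus any hole that reaches $w$ will do, unless $w$ lies in a block of $X$ whose opposite cell $z$ is in $Z$. In that case the district of $w$ can take $z$ and give up $w$ in one push.
\end{proof}

\section{Irreducibility: Sweeping along a Spiral}

In this section we transform a balanced plan with neutral districts into a canonical one. Order the cells of $G$ along the \defn{spiral} that starts at a corner and winds inward counterclockwise. In the canonical plan, $D_1,\dots,D_k$ are consecutive intervals of the spiral.

\subparagraph{The unswept region.}
Let $\Omega$ be a suffix of the spiral, and call $\mathbb Z^2\setminus\Omega$ the \defn{wall}. All our suffixes have at least $8M$ cells. After a rotation, $\Omega$ is a rectangle from whose bottom row zero or more leftmost cells have been deleted. We call its first cell $v$, and name the cells around it as follows:
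\[
\begin{array}{ccc} &c&d\\ u&v&v'\end{array}
\]
The only wall cell that can have two neighbors in $\Omega$ is $u$, which precedes $v$ on the spiral unless $\Omega=G$. We call $v$ \defn{pendant} if $v'\notin\Omega$.

The \defn{rim} consists of the cells of $\Omega$ that touch the wall, other than a pendant cell. It is a cycle, which the spiral traverses before going further inward. Every rim cell is adjacent to the wall, except possibly $c$ when $\Omega$ is not a rectangle. Deleting $v$ from $\Omega$ has the following effect on the rim. If the bottom row has at least three cells, $d$ replaces $v$. If it has two, the new rim skips $v$ and $v'$. If it has one, the rim does not change.

\subparagraph{Moored sets.}
We work on one district $B$ at a time. We write $E=B\cap\Omega$, and the other districts in $\Omega$ form the sea $S=\Omega\setminus E$, which is nonempty. Call $E$ \defn{moored} if it is connected, is adjacent to the wall, and meets the rim in one arc, possibly the whole rim. A \defn{lobe} is a component of $E-x$, for some $x\in E$, that is not adjacent to the wall.

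\begin{observation}\label{obs:moored}
Let $E$ be moored and contain no pendant cell.
\begin{enumerate}
\item If $E$ has no lobe and $z\in E$ is not an inner cell of the arc, then $E-z$ is moored.
\item If $w$ is convex in $S$ and adjacent to $E$, then $E+w$ is moored.
\end{enumerate}
\end{observation}

Indeed, in the first case every component of $E-z$ meets what is left of the arc. In the second, a convex rim cell with both rim neighbors in the sea is a corner of $\Omega$ and is not adjacent to $E$.

\subparagraph{Outline of the algorithm.}
To \defn{place} a district is to make it an initial segment of $\Omega$, after which we delete it from $\Omega$. The algorithm has five ingredients:
\begin{enumerate}
\item removing the lobes of a moored set;
\item taking a chosen cell out of the sea;
\item placing a moored set when $\Omega$ is a rectangle of even area;
\item shrinking $\Omega$ to such a rectangle; and
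\item making the desired district moored.
\end{enumerate}
In Steps 1--3, $E$ gives a cell $z$ to the sea only if $E-z$ is moored. During an exchange, $B$ is one cell short and one district of the sea has an extra cell, so the plan is nearly balanced.

\subparagraph{Step 1: Removing lobes.}
Say that $v$ \defn{can be freed} if some $z\in E$ can be exchanged for $v$, with $E-z$ moored and $v$ convex in $S+z$.

\begin{lemma}\label{lem:lobes}
Let $E$ be moored and contain no pendant cell. By exchanges between $E$ and the sea that keep $E$ moored, we can reach a state in which $E$ has no lobe or $v$ can be freed. If $\Omega$ is a rectangle of even area, we can reach the first outcome, and $E$ keeps its rim cells and every initial segment of $\Omega$ that it contains.
\end{lemma}

\begin{proof}
Let $\Psi(S)=4|S|-2e(S)+b(S)$, where $e$ and $b$ count edges and blocks. Exchanging $z$ for $w$ changes $\Psi$ by $\omega_{S+z}(z)-\omega_{S+z}(w)$. Suppose there is a lobe. We show that within $O(M)$ exchanges, none of which raises $\Psi$, we can lower $\Psi$ or free $v$.

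We use Lemma~\ref{lem:exchange} with a set $Z\subset E$ of one or two white cells, adjacent to a common component of the sea, such that $E\setminus Z$ is moored. We let $X$ be the component of $S\cup Z$ containing $Z$. Its complement is connected, so by~\eqref{eq:total} the set $A$ has total weight at least $2|Z|+2$.

Call a convex cell of $X$ in $A\setminus Z$ \defn{useful} if it is adjacent to $E$. Unless $\Omega$ is a rectangle of even area, we also count $v$ as useful when it is such a convex cell, and then we stop because $v$ can be freed. A convex cell that is not adjacent to $E$ has at least the same weight in $\Omega$ as in $X$. So the useful cells have total weight at least
\begin{equation}\label{eq:useful}
2|Z|+2-\sum_{z\in Z}\omega_X(z)-\lambda ,
\end{equation}
where $\lambda=2$ in a rectangle of even area, and otherwise $\lambda$ is the number of white convex cells of $\Omega$ other than $v$.

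In the latter case there are at most four convex cells other than $v$, each of weight $1$. If there are four, then $v$ has weight $1$ and only $c$ has negative weight, so by~\eqref{eq:total} an odd number of the four have the color of $v$. Hence $\lambda\le3$ for both colors and $\lambda\le1$ for one of them.

Take a smallest lobe $\Lambda$, a component of $E-x$. For $y\in\Lambda$ the set $E-y$ is connected, since a component avoiding $x$ would be a smaller lobe. It is also moored: if $y$ is on the rim then $y=c$, and its only possible rim neighbor in $E$ is $x$. If some $y\in\Lambda$ has $\omega_{S+y}(y)\le0$, then~\eqref{eq:useful} is positive for $Z=\{y\}$, and one exchange lowers $\Psi$.

Otherwise no cell of $\Lambda$ has two opposite neighbors in the sea. In particular $\Lambda$ is not contained in the row of $x$; say it has a cell in a higher row. A maximal horizontal run $\tau$ in the top row of $\Lambda$ is then a \defn{tab}, meaning a horizontal run in $E$ such that
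\begin{itemize}
\item the cells directly below it are in $E$, and
\item the cells touching it in its own row and in the row above are in the sea.
\end{itemize}
The two diagonal cells are in the sea because the ends of $\tau$ have positive weight. Removing one or both ends of a tab leaves $E$ moored. We shorten the tab as follows.

Case 1: $|\tau|=1$. Its cell has weight $0$ when added to the sea, so we lower $\Psi$ as before.

Case 2: $|\tau|\ge3$ is odd. Let $Z$ consist of both ends, which have the same color and weight $1$. Then~\eqref{eq:useful} is positive, and we exchange an end $z$ for a useful cell $w$. No cell directly above $\tau$ is convex in $S+z$, nor is the cell diagonally above the other end. The cell beside the other end is black. So $\tau-z$ is still a tab.

Case 3: $|\tau|$ is even. Let $Z$ consist of one end $z$, and let $q$ be the sea cell beside the other end. A useful cell of weight $2$ lowers $\Psi$, so assume there is none. Any useful cell other than $q$ leaves the shorter tab $\tau-z$, as in Case~2. If some color has $\lambda\le1$, choose the end of that color; then there are two useful cells.

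If not, $\Omega$ is a rectangle of even area, and we choose the left end. There is a useful cell. If it is $q$, then $q$ has weight $1$, so the block above and to its right is in the sea and the cell below it is in $E$. Thus $\tau-z+q$ is a tab, one step further right. This can happen at most $M$ times.

Finally, let $\Omega$ be a rectangle. We have removed only cells of lobes and cells that joined a tab later, and none of these is on the rim. In an initial segment of $\Omega$, every cell off the rim has two earlier neighbors. So if $E$ contains the segment, no cell of it is in a lobe.
\end{proof}

\subparagraph{Step 2: Taking a chosen cell out of the sea.}
In Step~1 we chose the cell to give. Once the lobes are gone, we can instead choose the cell to take.

\begin{lemma}\label{lem:take}
Let $E$ be moored, with no lobe and no pendant cell. Suppose that $\Omega$ is a rectangle or that $v$ is white. Let $w\in S$ be white, with two perpendicular neighbors outside $S$. Suppose its component $R$ of the sea is adjacent to a white cell $z_0\in E$ off the rim. Then some $z\in E$ can be exchanged for $w$, with $E-z$ moored and $w$ convex in $S+z$. Moreover, $z=z_0$ or $z$ has two neighbors in $R$.
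\end{lemma}

\begin{proof}
Let $Z$ consist of $z_0$ and all white cells of $E$ with two perpendicular neighbors in $R$, and let $X=R\cup Z$. No white wall cell has two neighbors in $\Omega$. So by Observation~\ref{obs:weight}, no white cell of $X$ has negative weight, and $w$ is convex in $X$. Lemma~\ref{lem:exchange} now forces $w\in A$ and provides $z\in Z$.

An inner cell of the arc with two neighbors in $R$ would have four neighbors in $\Omega$. It would have to be $c$, which is black whenever $\Omega$ is not a rectangle. So Observation~\ref{obs:moored} applies to $z$.
\end{proof}

\begin{lemma}\label{lem:source}
If $E$ is moored and $|E|\ge9M$, then every component $R$ of the sea is adjacent to a white cell of $E$ off the rim.
\end{lemma}

\begin{proof}
Delete from $\Omega$ the boundary of its bounding rectangle and the second row from the bottom. This removes fewer than $3M$ cells and leaves a rectangle $I$ that avoids the rim. Since $|R|\ge10M$, we have $|I|>16M$, so both sides of $I$ are at least $17$. Both $R\cap I$ and $I\setminus R$ have more than $6M>64$ cells.

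At least $17$ edges join these two parts. Otherwise some row and some column of $I$ contain no such edge, all such rows and columns lie in one part, and the other part has at most $8\cdot8$ cells.

Suppose the lemma fails. Then each of these edges has its white end in $R$. Also, on any path $\sigma$ in $\Omega$ that avoids the rim, the successor of a black cell of $R$ is in $R$, so $\delta(R\cap\sigma)\ge-1$. Counting the four sides of every cell of $R\cap I$, with sign according to its color, gives
\[
4\delta(R\cap I)\ge17+\sum_{\sigma}\delta(R\cap\sigma)\ge13,
\]
where $\sigma$ runs over the four sides of $I$. Hence $\delta(R\cap I)\ge4$.

The rest of $R$ consists of its part in the second row off the rim, an arc of the rim, and a pendant cell. Each of these may be empty, and each has $\delta\ge-1$. So $\delta(R)\ge1$, although $R$ is a union of neutral districts.
\end{proof}

\subparagraph{Step 3: Placing a set in a rectangle.}

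\begin{lemma}\label{lem:rectangle}
Let $\Omega$ be a rectangle of even area, and let $E$ be moored with $|E|\ge9M$. By exchanges we can make $E$ an initial segment of $\Omega$.
\end{lemma}

\begin{proof}
First we move $E$ along the rim until it contains $v$. Remove the lobes, let $w$ be the rim cell following the arc of $E$ counterclockwise, and call its color white. By Lemmas~\ref{lem:take} and~\ref{lem:source}, $E$ can take $w$ in exchange for a white cell. The front cell of the arc is black and stays in $E$, so the front advances. After at most $2M$ rounds, $v\in E$.

Next we repeat the following round. Remove the lobes, and let $\Pi$ be the longest initial segment of $\Omega$ in $E$. Stop if $\Pi=E$. Otherwise let $w$ be the cell after $\Pi$, call its color white, and let $R$ be its component of the sea.

We claim that $R$ is adjacent to a white cell $z_0\in E\setminus\Pi$ off the rim. If $w$ is on the rim, so is all of $\Pi$, and Lemma~\ref{lem:source} applies. Otherwise $\Pi$ contains the rim. If there were no $z_0$, every maximal interval of the spiral in $R$ would start with a white cell, and would end with a white cell or at the end of the spiral. The first interval does not reach the end, because $E\ne\Pi$. So $\delta(R)\ge1$, a contradiction.

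As the first cell of a suffix, $w$ has two perpendicular neighbors outside the sea. By Lemma~\ref{lem:take}, $E$ takes $w$ in exchange for a white cell $z$. The only cell of $\Pi$ that can have two neighbors in $R$ is the black predecessor of $w$. Hence $z\notin\Pi$, and $\Pi$ grows.
\end{proof}

\subparagraph{Step 4: Shrinking to a rectangle.}
In general the placed districts end in the middle of a row. We let the last of them complete the row, and in return it lends $B$ some cells of the wall.

\begin{lemma}\label{lem:place}
Suppose that $G\setminus\Omega$ consists of placed districts and $\Omega$ consists of at least two neutral districts, one of which, $B$, is moored. Then we can place $B$. Afterward the placed districts are as before and the others are neutral.
\end{lemma}

\begin{proof}
If $\Omega=G$, apply Lemma~\ref{lem:rectangle}. Otherwise let $P$ be the last placed district. The \defn{collar} is the cycle of wall cells touching $\Omega$. It is the last turn of the spiral before $v$. Deleting $v$ from $\Omega$ adds $v$ to the collar and drops its first one or three cells, which touch no cell of $\Omega$ except $v$.

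We delete the first cell of $\Omega$ repeatedly, until $\Omega$ is a rectangle of even area. We maintain that
\begin{itemize}
\item $B=E\cup Y$, where $E$ is moored and $Y$ is empty or is an arc of the collar adjacent to $E$;
\item $P\cup Y$ is an interval of the spiral ending at $u$; and
\item $|Y|$ is the number of cells deleted so far.
\end{itemize}
If the initial bounding rectangle is $a\times b$, we delete the rest of its bottom row and at most one more side. So $|Y|<a+b\le M$ and $|E|\ge9M$, while the collar has at least $2(a+b)$ cells. The district $P$ is connected for any position of $Y$: it contains the whole turn before the collar, which is adjacent to every collar cell except possibly $u$.

We can slide $Y$ one step along the collar with two flips, adding a cell at one end and then removing one at the other. Because $E$ is moored, the collar cells adjacent to $E$ form an arc, apart from isolated gaps at corners. So if $|Y|\ge2$, we can slide $Y$ between any two positions adjacent to $E$ while $B$ stays connected. If $|Y|=1$, we give its cell to $P$ and take another. Whenever $E$ is to give a cell $z$ to the sea, we first make $Y$ adjacent to the moored set $E-z$. Thus Steps 1--3 keep $B$ connected.

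To delete $v$, call its color white. Unless $v$ is a pendant cell of $E$, apply Lemma~\ref{lem:lobes}. There are then two cases.

Case 1: $v\in S$. By Lemma~\ref{lem:lobes}, or else by Lemmas~\ref{lem:take} and~\ref{lem:source}, $v$ can be freed in exchange for some $z$. Slide $Y$ so that it is adjacent to $E-z$ and avoids the cells that will leave the collar. Make the exchange and give $v$ to $P$; one of its neighbors on the new collar is in $P$. Then extend $Y$ by one cell of $P$, which restores all sizes.

The set $E-z$ is moored in $\Omega-v$. Indeed, if $d$ replaces $v$ on the rim and $d\in E-z$, then the convexity of $v$ puts $c$ or $v'$ in $E-z$, so $d$ extends the arc. If the new rim skips $v$ and $v'$, what remains of the arc is an arc, and it contains $d$ if it contained $v'$.

Case 2: $v\in E$. If $c,v'\in E$ and $d\in S$, first let $E$ take the white cell $d$, by Lemmas~\ref{lem:take} and~\ref{lem:source}. The cell it gives is not $v$, which has no neighbor in the sea. Now $v$ either has a single neighbor in $E$ or lies in a block of $E$. In both situations $E-v$ is moored in $\Omega-v$. Slide $Y$ until it ends at $u$, and count $v$ as part of $Y$.

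When $\Omega$ is a rectangle of even area, apply Lemma~\ref{lem:rectangle} and slide $Y$ until it ends at $u$. Then $P$ is its original interval and $B$ is the next one.
\end{proof}

\subparagraph{Step 5: Mooring the desired district.}
Some district in $\Omega$ is always moored. If only one district meets the rim, this is clear. Otherwise, by planarity, no two districts interleave along the rim. So at least two of them meet it in a single arc, and one of these arcs is not $\{c\}$. Repeating Lemma~\ref{lem:place} therefore turns all districts into intervals, in some order. The next lemma lets us control the order.

\begin{lemma}\label{lem:channel}
If the districts in $\Omega$ are intervals of the spiral, we can make any one of them moored, leaving all of them neutral.
\end{lemma}

\begin{proof}
The first interval is already moored, so let $B$ be another. Between its $M$th and $2M$th cells there are five consecutive cells in a line. Rotate the picture so that they run to the right. The \defn{channel} consists of the cells of $\Omega$ vertically below the second and third of them, or below the third and fourth. For at least one of these choices, which we fix, every row of the channel has two cells, and they are consecutive on the spiral. The channel has at most $M/2$ cells.

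Let $B$ take the cells of the channel from top to bottom. We strike from the spiral the channel cells that $B$ owns, and keep each district an interval of the remaining sequence, with the struck cells added to $B$. After each cell is taken, we restore the sizes by advancing the boundaries between $B$ and the district that lost it, starting at $B$.

The start of $B$ advances by at most $M/2$, so $B$ stays connected. Where struck cells interrupt another district, that district continues for a full turn on at least one side. This turn is adjacent to the cell on the other side of the interruption, so that district stays connected too.

At the end $B$ meets the rim in one arc, at the foot of the channel. Colors alternate along the remaining sequence and all sizes are even, so every district is neutral.
\end{proof}

We now assemble the algorithm. Apply Lemma~\ref{lem:neutral}. Then, for $j=1,\dots,k-1$, turn $D_j,\dots,D_k$ into intervals, make $D_j$ moored in their union, and place it. This reaches the canonical plan through nearly balanced plans.

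One pass over the districts calls Lemmas~\ref{lem:lobes} and~\ref{lem:take} a total of $O(N)$ times. Outside Lemma~\ref{lem:lobes}, it adds or removes $O(N)$ cells of the sea, each changing $\Psi$ by $O(1)$. As $|\Psi|=O(N)$, a pass makes $O(NM)$ exchanges. Each costs $O(N)$ flips, including the sliding of $Y$. Since flips are reversible, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $t_1,\dots,t_k$ be even integers, each at least $10(m+n)$, with sum $mn$. Then the flip walk on nearly balanced plans of the $m\times n$ grid is irreducible. Any two of these plans are joined by $O(k(mn)^2(m+n))$ of its steps, which can be found in polynomial time.
\end{theorem}

\subsection{Sizes of Either Parity}
\label{sec:odd}

Odd sizes can be rounded to even ones, at the cost of one more cell of tolerance.

\begin{corollary}
Let $mn$ be even and let $10(m+n)<L_i\le U_i$ for all $i$. Any two plans with $L_i\le|D_i|\le U_i$ are connected by flips through plans with $L_i-2\le|D_i|\le U_i+2$.
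\end{corollary}

\begin{proof}
A relay started at a district of odd size ends at another such district. So relays make all sizes even, changing each by at most one. Use the new sizes as targets, and apply Theorem~\ref{thm:main} to reach their canonical plan. Connect the two resulting canonical plans by passing cells along the spiral, one at a time, from a district that must shrink to one that must grow. Between these operations all sizes lie in $[L_i-1,U_i+1]$, and during an operation they deviate by at most one more.
\end{proof}

\subsection{Impossibility with a Separate Tolerance for Each District}
\label{sec:frozen}

Suppose instead that the state space consists of all plans with $\bigl||D_i|-t_i\bigr|\le1$ for every $i$. We describe a plan in it that admits no flip. Take an $n\times n$ grid, with $n$ large and divisible by $4$, and four targets equal to $t=n^2/4$. Put $r=n/2$.

Let $H$ consist of the leftmost $r-1$ cells in each of the five bottom rows, the leftmost $r+1$ cells in each of the three top rows, and the leftmost $r$ cells in every other row. Then $|H|=2t-2$. Split $H$, column by column, into connected districts $D_1$ and $D_2$ of size $t-1$.

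The cells of $G\setminus H$ that touch $H$ form an induced path $\gamma$ from the bottom row to the top row. Let $D_3$ consist of $\gamma$, the parts of those two rows to its right, and further cells from columns $r+4,\dots,n$, taken row by row from the bottom until $|D_3|=t+1$. The remaining $t+1$ cells form a connected district $D_4$.

A flip would have to move a cell from $D_3$ or $D_4$ to $D_1$ or $D_2$. That cell would lie on $\gamma$, and removing any cell of $\gamma$ disconnects $D_3$.

\section{Open Problems}

The first question is whether Theorem~\ref{thm:main} holds for odd targets. A district of odd size cannot be neutral, so a proof seems to require holes that change color as they travel. We also do not know whether the lower bound on the targets can be removed. Lemma~\ref{lem:hole} does not need it, but our sweep uses a single district to surround the unswept region.

Another question is whether the walk stays irreducible when the total deviation is bounded by a number larger than $2$. Finally, our argument bounds only the diameter of the state space, and the mixing time remains open.

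\end{document}
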